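\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{dfn}[thrm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\ve}{\varepsilon}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title[A short proof of the Modica type estimate]{A short proof of the Modica type estimate for an inhomogeneous normalized $p$-Laplacian evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banerjee and Garofalo proved that, for $1<p\le 2$, the Cauchy problem for an inhomogeneous normalized $p$-Laplacian evolution is uniquely solvable for bounded Lipschitz data, and that the flow preserves the Modica type estimate $|Du|^p\le \frac{p}{p-1}F(u)$. We give a short proof of their whole theorem in which the equation is neither regularized nor differentiated. Uniqueness, Lipschitz regularity and the sharp estimate all follow from one two-point inequality between a subsolution and a supersolution. We only assume that $F\in C^2(\R)$ and $F\ge 0$.
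\end{abstract}

\maketitle

\section{Introduction}

The normalized $p$-Laplacian evolution $u_t=|Du|^{2-p}\operatorname{div}(|Du|^{p-2}Du)$ has been studied in connection with tug-of-war games, image processing and motion by mean curvature, see \cite{MPR}, \cite{Do} and \cite{BG1}. This note concerns the inhomogeneous Cauchy problem
\begin{equation}\label{cp}
\begin{cases}
u_t=|Du|^{2-p}\left\{\operatorname{div}(|Du|^{p-2}Du)-F'(u)\right\} & \text{in } \Rn\times(0,T),\\
u(\cdot,0)=g,
\end{cases}
\end{equation}
understood in the viscosity sense. Our standing assumptions are
\[
1<p\le 2,\qquad F\in C^2(\R),\qquad F\ge 0,
\]
and we write $p'=\frac{p}{p-1}$.

Bounded entire solutions of the stationary equation $\operatorname{div}(|Du|^{p-2}Du)=F'(u)$ obey the bound $|Du|^p\le p'F(u)$. This is due to Modica \cite{Mo} when $p=2$, and in general to Caffarelli, Garofalo and Segala \cite{CGS}, who applied it to the conjecture of De Giorgi. Its parabolic counterpart was found by Banerjee and Garofalo \cite{BG2}. As in their work, let $H_T$ be the class of bounded $u\in C(\Rn\times[0,T])$ which are Lipschitz continuous in $x$, uniformly in $t$. Our purpose is to give a simple proof of their main result, \cite[Theorem 1.1]{BG2}, in the following form.

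\begin{thrm}\label{main}
Let $g$ be bounded and Lipschitz continuous in $\Rn$, and let $T>0$. Then \eqref{cp} has a solution $u\in H_T$, and it has no other bounded continuous solution. If moreover
\begin{equation}\label{mod0}
|Dg|^p\le \frac{p}{p-1}F(g)\qquad\text{a.e. in }\Rn,
\end{equation}
then for every $t\in[0,T]$
\begin{equation}\label{mod}
|Du(\cdot,t)|^p\le \frac{p}{p-1}F(u(\cdot,t))\qquad\text{a.e. in }\Rn.
\end{equation}
\end{thrm}

\begin{rmrk}
In \cite{BG2} it is also required that $F\in C^{2,\beta}_{loc}$ and, when $p=2$, that $F'(M_1)\le 0\le F'(M_2)$ for some $M_1\le -\|g\|_\infty$ and $M_2\ge \|g\|_\infty$. We need neither condition. After a translation in time, Theorem \ref{main} also contains \cite[Theorem 1.3]{BG2}, in which \eqref{mod} is assumed at some time $t_0$ and concluded for $t\ge t_0$.
\end{rmrk}

The propagation of zeros, \cite[Theorem 1.6]{BG2}, comes with almost no further work.

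\begin{thrm}\label{zeros}
Let $u$ be as in Theorem \ref{main}, and assume \eqref{mod0}. If $F(u)$ vanishes at a point $(x_0,t_0)$, then $u(\cdot,t_0)$ is constant.
\end{thrm}

The proof of Theorem \ref{main} in \cite{BG2} regularizes the equation and the datum. It uses the classical existence theory, gradient bounds and Schauder estimates for quasilinear equations, and applies the maximum principle to a $P$-function, through a long computation with third derivatives. Uniqueness comes separately from a variant of the comparison theorem of \cite{GGIS}. The $P$-function method is also the one used in the sequel \cite{BG3}.

We replace all of these steps by one inequality. For $c>0$ let
\begin{equation}\label{psi}
\psi_c(s)=\int_0^s \big(p'(F(\sigma)+c)\big)^{-1/p}\,d\sigma .
\end{equation}
In Theorem \ref{two} we show that, for a subsolution $u$ and a supersolution $v$, the inequality
\begin{equation}\label{key}
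\psi_c(u(x,t))-\psi_c(v(y,t))\le |x-y|\qquad\text{for all } x,y\in\Rn
\end{equation}
persists if it holds at $t=0$. Since the equation does not see the constant $c$, we can use \eqref{key} in two ways. For \emph{large} $c$ every Lipschitz datum is admissible. Then $x=y$ gives the comparison principle and $u=v$ gives the Lipschitz bound, so that Perron's method produces a solution in $H_T$. Under \eqref{mod0} \emph{every} $c>0$ is admissible, and $c\to 0$ gives \eqref{mod}. We quote only two general facts on viscosity solutions, the theorem on sums and Perron's lemma. Both are stated in Section \ref{S:prel}.

The ingredients of \eqref{key} have a history. Writing a solution of the Allen--Cahn equation as a one-dimensional profile composed with a new unknown is a device used by Barles, Soner and Souganidis \cite{BSS}. Ilmanen \cite{Il} proved \eqref{mod} for that equation by showing that the new unknown keeps its gradient in the unit ball. Two-point estimates of the type \eqref{key} with $u=v$ appear in Andrews \cite[Theorem 6]{A} and, for viscosity solutions, in Li and Wang \cite[Theorem 4.1]{LW}. The works closest to ours are those of Andrews and Xiong \cite{AX}, who derive the elliptic estimates of Modica type in this way, and of M.~Chen \cite{C}, who treats parabolic equations with lower order terms on compact manifolds, under a strict monotonicity condition on the profile. These two-point results concern one given continuous solution, for which the diagonal $x=y$ can be avoided. What we add is to take two semicontinuous functions, to work across the diagonal, where the equation is singular, and to exploit the freedom in $c$. As a result, no separate theory of well-posedness is needed.

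\section{Preliminaries}\label{S:prel}

Let $S_T=\Rn\times[0,T)$. For a unit vector $e$ and a symmetric matrix $X$ we set
\[
\cL_eX=\operatorname{tr}X+(p-2)\langle Xe,e\rangle .
\]
Since $0\le I+(p-2)\,e\otimes e\le I$, the linear map $\cL_e$ is nondecreasing, and $\cL_eI\le n$. We call a unit vector $e$ a \emph{direction} of $\xi\in\Rn$ if $\xi=|\xi|e$. Thus every unit vector is a direction of $0$. We consider equations of the form
\begin{equation}\label{gen}
u_t=\cL_eD^2u+G(u,Du),\qquad e \text{ a direction of } Du,
\end{equation}
with $G$ continuous. The equation in \eqref{cp} corresponds to $G(s,\xi)=-|\xi|^{2-p}F'(s)$, where $|\xi|^{2-p}\equiv1$ if $p=2$.

\begin{dfn}\label{visc}
An upper semicontinuous function $u$ on $S_T$ is a \emph{subsolution} of \eqref{gen} if, whenever $\phi\in C^2$ touches $u$ locally from above at a point with $t>0$, one has at that point
\[
\phi_t\le \cL_eD^2\phi+G(u,D\phi)\qquad\text{for some direction $e$ of } D\phi .
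\]
A lower semicontinuous function is a \emph{supersolution} if the reverse inequality holds, for some direction, whenever $\phi$ touches it from below. A \emph{solution} is a function with both properties.
\end{dfn}

This is the notion of \cite{CGG}, adopted in \cite[Definition 2.1]{BG2}. Our first tool is the parabolic theorem on sums of Crandall and Ishii.

\begin{lemma}\label{sums}
Let $U$ be a subsolution and $V$ a supersolution of \eqref{gen}, and let $\varphi\in C^2$. Suppose that $U(x,t)-V(y,t)-\varphi(x,y,t)$ attains its maximum at a point with $0<t<T$, and let $A=D^2_{(x,y)}\varphi$ there. Then there exist symmetric matrices $X,Y$, a direction $e$ of $D_x\varphi$ and a direction $\tilde e$ of $-D_y\varphi$ such that, at that point,
\begin{gather}
-(1+\|A\|)I\le\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le A+A^2,\label{matrix}\\
\varphi_t\le \cL_eX-\cL_{\tilde e}Y+G(U,D_x\varphi)-G(V,-D_y\varphi).\label{diff}
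\end{gather}
\end{lemma}

This is \cite[Theorem 8.3]{CIL} with parameter $\ve=1$, followed by the subtraction of the two viscosity inequalities. The bound on time derivatives required there holds because the right-hand side of \eqref{gen} is locally bounded. The viscosity inequalities pass to the closed semijets because the unit sphere is compact.

Our second tool is Ishii's form of Perron's method \cite{Is}. For singular equations such as \eqref{gen}, see \cite[Section 2]{CGG} or \cite[Section 2.4]{G}. It uses only degenerate ellipticity, and involves no comparison principle.

\begin{lemma}\label{perron}
Let $\underline u\le\overline u$ be bounded and continuous on $S_T$, and suppose that they are respectively a subsolution and a supersolution of \eqref{gen}. Then there is a function $w$, with $\underline u\le w\le\overline u$, whose upper semicontinuous envelope $w^*$ is a subsolution and whose lower semicontinuous envelope $w_*$ is a supersolution.
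\end{lemma}

\section{Two-point maximum principle}

All the results in this note rest on the following theorem.

\begin{thrm}\label{two}
Let $u$ be a bounded subsolution and $v$ a bounded supersolution in $S_T$ of the equation in \eqref{cp}, and let $c>0$. If \eqref{key} holds for $t=0$, then it holds for every $t\in[0,T)$.
\end{thrm}

\begin{proof}
\emph{Step 1: change of unknown.} The inverse $q$ of $\psi_c$ is a $C^3$ function on the open interval $\psi_c(\R)$, with $q'>0$ and $(q')^p=p'(F(q)+c)$. Differentiation gives
\begin{equation}\label{ode}
(p-1)q''=(q')^{2-p}F'(q).
\end{equation}
Let $U=\psi_c(u)$ and $V=\psi_c(v)$. If $\phi$ touches $U$ from above, then $q(\phi)$ touches $u$ from above. Hence, for some direction $e$ of $D\phi$,
\[
q'\phi_t\le q'\cL_eD^2\phi+(p-1)q''|D\phi|^2-(q')^{2-p}F'(q)|D\phi|^{2-p}.
\]
By \eqref{ode}, this says that $U$ is a subsolution of \eqref{gen} with
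\[
G(s,\xi)=b(s)h(\xi),\qquad b=(p-1)\frac{q''}{q'},\qquad h(\xi)=|\xi|^2-|\xi|^{2-p}.
\]
In the same way, $V$ is a supersolution. The gain is that $h$ vanishes on the unit sphere. Since $b\in C^1$, it has a Lipschitz constant $K>0$ on a compact interval containing the values of $U$ and $V$.

\medskip
\emph{Step 2: rounding the cone $|x-y|$.} Given $\ve>0$, choose a smooth nondecreasing $\theta:[0,\infty)\to[0,1]$ with $\theta(r)=r^3$ near $0$ and $\theta(r)=1$ for $r\ge\ve$. Set
\[
\rho(z)=\ve+\int_0^{|z|}\theta(r)\,dr,\qquad z\in\Rn .
\]
Then $\rho$ is smooth, $|z|\le\rho(z)\le|z|+\ve$, $D^2\rho(0)=0$, and $D\rho(z)\ne0$ for $z\ne0$. Since $|D\rho|\le 1$, with equality when $|z|\ge\ve$, we also have
\begin{equation}\label{small}
|h(D\rho)|\le1,\qquad \rho\,|h(D\rho)|\le2\ve .
\end{equation}
Let $\omega(t)=e^{Kt}/(T-t)$, so that $\omega\ge T^{-1}$ and $\omega'-K\omega\ge T^{-2}$ on $[0,T)$. Define
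\[
m=\sup_{x,y\in\Rn,\ 0\le t<T}\frac{U(x,t)-V(y,t)-\rho(x-y)}{\omega(t)}<\infty .
\]
It suffices to prove that
\begin{equation}\label{claim}
m\le2KT^2\ve .
\end{equation}
Indeed, we then have $U(x,t)-V(y,t)\le|x-y|+\ve+2KT^2\ve\,\omega(t)$, and \eqref{key} follows by letting $\ve\to0$, because $K$ and $\omega$ do not depend on $\ve$.

\medskip
\emph{Step 3: proof of \eqref{claim}.} We may assume $m>0$. For $\eta>0$ define $m_\eta$ like $m$, with $\eta|x|^2$ subtracted from the numerator. Then $m_\eta\to m$ as $\eta\to0$, and we take $\eta$ so small that $m_\eta>m/2$. Wherever the new quotient is at least $m/2$ we have
\begin{equation}\label{cpt}
|x-y|+\eta|x|^2+\frac m2\,\omega(t)\le\sup U-\inf V .
\end{equation}
This defines a compact subset of $\R^{2n}\times[0,T)$. By upper semicontinuity, $m_\eta$ is attained at a point $(x_\eta,y_\eta,t_\eta)$ of this set. We have $t_\eta>0$, since by hypothesis the numerator is nonpositive at $t=0$. Therefore Lemma \ref{sums} applies at this point with
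\[
\varphi(x,y,t)=\rho(x-y)+\eta|x|^2+m_\eta\,\omega(t).
\]

Now let $\eta\to0$. By \eqref{cpt}, $\eta x_\eta\to0$, while $x_\eta-y_\eta$ and $\omega(t_\eta)$ stay bounded. By \eqref{matrix}, the matrices $X,Y$ stay bounded as well. Along a sequence we thus have
\[
x_\eta-y_\eta\to z,\qquad t_\eta\to\tau<T,\qquad U(x_\eta,t_\eta)\to r,\qquad V(y_\eta,t_\eta)\to s,
\]
and $X,Y,e,\tilde e$ converge to limits, which we denote by the same letters. Both $e$ and $\tilde e$ are now directions of $D\rho(z)$. From $m_\eta>0$ and the definition of $m$ we get
\begin{equation}\label{rs}
0\le r-s\le\rho(z)+m\,\omega(\tau).
\end{equation}
In the limit, \eqref{matrix} holds with $A=\left(\begin{smallmatrix}B&-B\\-B&B\end{smallmatrix}\right)$, where $B=D^2\rho(z)$, and \eqref{diff} becomes
\begin{equation}\label{limit}
m\,\omega'(\tau)\le\cL_eX-\cL_{\tilde e}Y+\big(b(r)-b(s)\big)\,h(D\rho(z)).
\end{equation}
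If $z\ne0$, then $e=\tilde e$, and $X\le Y$ because $A$ annihilates all vectors $(\zeta,\zeta)$. If $z=0$, then $A=0$, and so $X\le0\le Y$. In both cases $\cL_eX\le\cL_{\tilde e}Y$. Hence \eqref{limit}, \eqref{rs} and \eqref{small} give
\[
m\,\omega'(\tau)\le K\big(\rho(z)+m\,\omega(\tau)\big)\,|h(D\rho(z))|\le2K\ve+Km\,\omega(\tau).
\]
Since $\omega'-K\omega\ge T^{-2}$, this proves \eqref{claim}.
\end{proof}

\begin{cor}\label{comp}
Let $u$ be a bounded subsolution and $v$ a bounded supersolution in $S_T$ of the equation in \eqref{cp}. Suppose that $u(\cdot,0)\le g\le v(\cdot,0)$, where $g$ is $\ell$-Lipschitz, $\ell>0$. Then \eqref{key} holds with $c=\ell^p$ for all $t\in[0,T)$. In particular, $u\le v$.
\end{cor}

\begin{proof}
For this $c$ we have $0<\psi_c'\le1/\ell$. Hence $\psi_c(g)$ is $1$-Lipschitz, and \eqref{key} holds at $t=0$. Apply Theorem \ref{two}, and take $x=y$ for the last assertion.
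\end{proof}

\section{Existence of solutions}\label{S:ex}

Let $g$ be bounded and $\ell$-Lipschitz, $\ell>0$. We construct a bounded solution of \eqref{cp} in $S_T$ which is Lipschitz in $x$, uniformly in $t$. Doing so with $T+1$ in place of $T$ yields, by restriction, a solution in $H_T$.

Suppose first that $F'$ is bounded, and let $C=\ell^{2-p}\sup|F'|$. The function $k(x,t)=(|x|^2+2nt)^{1/2}$ is uniformly continuous for $t\ge0$, and for $t>0$ it satisfies $k_t=n/k$, $|Dk|\le1$ and $D^2k\le I/k$. Define
\begin{align*}
\overline u(x,t)&=\min_{y\in\Rn}\{g(y)+\ell k(x-y,t)+Ct\},\\
\underline u(x,t)&=\max_{y\in\Rn}\{g(y)-\ell k(x-y,t)-Ct\}.
\end{align*}
These functions are continuous. Using $k(x,t)\ge|x|$ and the choice $y=x$, we find
\[
g-\ell\sqrt{2nt}-Ct\le\underline u\le g\le\overline u\le g+\ell\sqrt{2nt}+Ct .
\]
If $\phi$ touches $\overline u$ from below at a point with $t>0$, then it also touches from below the smooth function in braces, for a minimizing $y$. At that point, therefore, $|D\phi|\le\ell$, $D^2\phi\le\ell I/k$, and for every unit vector $e$
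\[
\phi_t=\frac{n\ell}{k}+C\ge\cL_eD^2\phi-|D\phi|^{2-p}F'(\overline u).
\]
So $\overline u$ is a supersolution, and symmetrically $\underline u$ is a subsolution.

Let $u$ be the function $w$ given by Lemma \ref{perron}. Then $u^*=u_*=g$ at $t=0$, and Corollary \ref{comp} yields, with $c=\ell^p$,
\[
\psi_c(u^*(x,t))-\psi_c(u_*(y,t))\le|x-y| .
\]
Taking $x=y$ we see that $u^*=u_*=u$, so $u$ is a continuous solution of \eqref{cp}. The same inequality then shows that $u$ is Lipschitz in $x$, uniformly in $t$, because $\psi_c'$ has a positive lower bound on $[\inf u,\sup u]$.

For general $F$, we first note that the equation has solutions $\mu_\pm(t)$, independent of $x$ and defined for all $t\ge0$, with $\mu_\pm(0)=\pm\|g\|_\infty$. If $p<2$ we take constants. If $p=2$ we solve $\mu'=-F'(\mu)$. Here $F\ge0$ excludes blow-up, since
\[
|\mu(t)-\mu(0)|^2\le t\int_0^t(\mu')^2=t\,\big(F(\mu(0))-F(\mu(t))\big)\le t\,F(\mu(0)).
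\]
Choose $R$ such that $|\mu_\pm|<R$ on $[0,T]$, and $0\le\chi\in C_0^\infty(\R)$ with $\chi=1$ on $[-R,R]$. Let $u$ be the solution constructed above for the potential $\chi F$. The functions $\mu_\pm$ solve the equation with this potential too, so Corollary \ref{comp} gives $\mu_-\le u\le\mu_+$. Hence $|u|<R$, and $u$ solves \eqref{cp} for the original $F$.

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
A solution $u\in H_T$ was constructed in Section \ref{S:ex}. By Corollary \ref{comp}, two bounded continuous solutions agree for $t<T$, and hence also for $t=T$.

Assume \eqref{mod0}, and let $c>0$ be arbitrary. The function $\psi_c(g)$ is Lipschitz, and
\[
|D(\psi_c(g))|^p=\frac{|Dg|^p}{p'(F(g)+c)}\le1\qquad\text{a.e. in }\Rn .
\]
It is therefore $1$-Lipschitz. Theorem \ref{two} with $v=u$, and continuity at $t=T$, give
\begin{equation}\label{lip}
|\psi_c(u(x,t))-\psi_c(u(y,t))|\le|x-y|,\qquad x,y\in\Rn,\quad 0\le t\le T .
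\end{equation}
Consequently, $|Du(x,t)|^p\le p'(F(u(x,t))+c)$ at every point $x$ where $u(\cdot,t)$ is differentiable. Letting $c\to0$, we obtain \eqref{mod} from Rademacher's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zeros}]
Let $s_0=u(x_0,t_0)$. Letting $c\to0$ in \eqref{lip}, we find by monotone convergence that
\[
\left|\int_{s_0}^{u(x,t_0)}\big(p'F(\sigma)\big)^{-1/p}\,d\sigma\right|\le|x-x_0|\qquad\text{for every } x\in\Rn .
\]
Since $F\ge0$ is $C^2$ and $F(s_0)=0$, we have $F(\sigma)\le C(\sigma-s_0)^2$ near $s_0$. As $2/p\ge1$, the integral diverges unless $u(x,t_0)=s_0$.
\end{proof}

\end{document}
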